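\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Cn}{\mathfrak C}
\newcommand{\Ho}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{On extending group actions on Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a locally compact group $G$ on a closed subset of a Cantor cube can extend to the cube only if it preserves all $\lambda$-interiors of the subset. We prove that this condition is always sufficient if and only if $G$, modulo its identity component, acts on a tree with compact open vertex stabilizers. For finitely generated groups this means that $G$ is virtually free.
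\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Knaster and Reichbach \cite{kr}, \textit{every homeomorphism between closed nowhere dense subsets of two Cantor sets extends to a homeomorphism between these Cantor sets}. Shchepin and Valov \cite{sv1} proved the same for closed negligible subsets of the Cantor cube $D^\tau$, where $D=\{0,1\}$ and $\tau$ is any infinite cardinal.

We recall their terminology. For an infinite cardinal $\lambda$, the {\em $\lambda$-interior} $P^{(\lambda)}$ of a set $P$ is the union of all $G_\lambda$-sets of the ambient space contained in $P$, and $P^{(0)}$ is the usual interior. A set $P\subset D^\tau$ is {\em negligible} if $P^{(\lambda)}=\varnothing$ for all $\lambda<\tau$. A homeomorphism $f:P\to K$ between closed subsets of $D^\tau$ can extend only if it {\em preserves interiors}, that is, $f(P^{(\lambda)})=K^{(\lambda)}$ for all $\lambda$. For proper subsets, the converse was proved in \cite[Theorem 1.1]{sv2} under a discreteness assumption on the limit cardinals at which the interiors jump. Whether that assumption can be dropped is asked in \cite[Question 1.2]{sv2}.

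These results treat one homeomorphism at a time. We ask when a group of homeomorphisms of an arbitrary closed set can be extended so that all relations between its elements survive. The answer depends on the group. We write $G_0$ for the identity component of $G$.

\begin{thm}\label{main}
For a locally compact group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] for every infinite $\tau$, each continuous interior preserving action of $G$ on a closed subset of $D^\tau$ extends to a continuous action on $D^\tau$;
\item[(b)] this holds for some uncountable $\tau$ such that $G$ is a union of fewer than $\tau$ compact sets;
\item[(c)] $G/G_0$ acts on a tree with compact open vertex stabilizers.
\end{itemize}
\end{thm}

Condition (c) holds for all compact groups and all discrete virtually free groups. A finitely generated discrete group satisfies it only if it is virtually free \cite[IV.1.6]{dd}. This gives the following.

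\begin{cor}
Let $\tau$ be uncountable and $G$ be a finitely generated discrete group. All interior preserving actions of $G$ on closed subsets of $D^\tau$ extend to $D^\tau$ if and only if $G$ is virtually free. In particular, some closed subset of $D^\tau$ has two commuting homeomorphisms which extend to homeomorphisms of $D^\tau$, but not to commuting ones.
\end{cor}

The cardinal restrictions in (b) cannot simply be omitted. For countable $\tau$ every interior preserving action extends (Corollary \ref{negl}), and a simple group of cardinality $>2^\tau$ acts trivially on every closed subset of $D^\tau$.

The first step towards Theorem \ref{main} removes the negligibility assumption from \cite{sv1} and the discreteness assumption from \cite{sv2}, and allows parameters.

\begin{thm}\label{param}
Let $P,K$ be proper closed subsets of $D^\tau$ and $Z$ be a zero-dimensional compactum. Every continuous family of interior preserving homeomorphisms $f_z:P\to K$, $z\in Z$, extends to a continuous family of homeomorphisms of $D^\tau$.
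\end{thm}

Theorem \ref{param} is proved in Section 3, the implication (c)$\Rightarrow$(a) in Section 4, and (b)$\Rightarrow$(c) in Sections 5 and 6. The implication (a)$\Rightarrow$(b) is trivial. A different extension problem for actions of compact groups is studied in \cite{ar}.

\section{Preliminary results}

Compacta are Hausdorff, and maps and actions on topological spaces are continuous. A family of maps $f_z$ is continuous if $(z,x)\mapsto f_z(x)$ is. Function spaces, including the homeomorphism group $\Ho(X)$, carry the compact-open topology. The Cantor set is denoted by $\Cn$. For $F\subset\Sigma\times Y$ we put $F(\sigma)=\{y:(\sigma,y)\in F\}$. If $B\subset A$, then $\pi_B(x)=x|B$ is the projection $D^A\to D^B$ and $P_B=\pi_B(P)$. Recall that for compact $Z$ a map $Z\times D^A\to D$ depends on only finitely many coordinates from $A$.

We use Michael's theorem \cite{mi} in the following form: {\em a lower semi-continuous map from a zero-dimensional compactum to the non-empty closed subsets of a completely metrizable space has a continuous selection, which can be prescribed on a closed set.} The first lemma adapts the selection argument of \cite{sv1} and \cite[Lemma 4.1]{sv2}.

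\begin{lem}\label{select}
Let $\Sigma$ be a zero-dimensional compactum, $O\subset\Sigma$ be open, $F\subset\Sigma\times\Cn$ be closed, and $u_\sigma:\Cn\to\Cn$ be a continuous family of maps. Suppose that $u_\sigma$ is a homeomorphism for $\sigma\notin O$. Suppose also that, for $\sigma\in O$, the map $u_\sigma$ is injective on $F(\sigma)$ and both $F(\sigma)$ and $u_\sigma(F(\sigma))$ are nowhere dense. Then there is a continuous family $g_\sigma\in\Ho(\Cn)$ with $g_\sigma=u_\sigma$ on $F(\sigma)$.
\end{lem}

\begin{proof}
Put $\Phi(\sigma)=\{u_\sigma\}$ for $\sigma\notin O$. For $\sigma\in O$ let $\Phi(\sigma)$ consist of all $g\in\Ho(\Cn)$ agreeing with $u_\sigma$ on $F(\sigma)$. These sets are closed, and non-empty by \cite{kr}. It suffices to check that $\Phi$ is lower semi-continuous.

A basic neighborhood of $g\in\Phi(\sigma_0)$ has the form $N=\{g':g'(U_i)\subset g(U_i)\text{ for all }i\}$, where $\{U_i\}$ is a finite clopen partition of $\Cn$. By compactness, $u_\sigma(F(\sigma)\cap U_i)\subset g(U_i)$ for all $\sigma$ near $\sigma_0$. If such a $\sigma$ lies in $O$, then \cite{kr}, applied to each pair $U_i,g(U_i)$, gives an element of $\Phi(\sigma)\cap N$. Points $\sigma\notin O$ have to be considered only when $\sigma_0\notin O$. In that case $g=u_{\sigma_0}$, so $u_\sigma\in N$ for all $\sigma\notin O$ near $\sigma_0$.
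\end{proof}

The next lemma is well known.

\begin{lem}\label{trivial}
Let $\Sigma$ be a zero-dimensional compactum and $E\subset\Sigma\times\Cn$ be closed. If the projection $E\to\Sigma$ is open and each $E(\sigma)$ is a Cantor set, then $E$ is homeomorphic to $\Sigma\times\Cn$ over $\Sigma$.
\end{lem}

\begin{proof}
The embeddings $\Cn\to\Cn$ form a completely metrizable space, in which those with image $E(\sigma)$ form a closed set $\Phi(\sigma)$. Let $g\in\Phi(\sigma_0)$ and let $\{U_i\}$ be a finite clopen partition of $\Cn$. For $\sigma$ near $\sigma_0$, the sets $E(\sigma)$ and $E(\sigma_0)$ meet the same $U_i$. So some element of $\Phi(\sigma)$ maps each $g^{-1}(U_i)$ into $U_i$. Thus $\Phi$ is lower semi-continuous, and a selection gives the homeomorphism.
\end{proof}

We also need a fiberwise variant of \cite[Corollary 2.3]{sv1}.

\begin{lem}\label{thin}
Let $B\subset A$ and let $F\subset D^A$ be a closed set containing no fiber of $\pi_{B\cup t}$ for any finite $t\subset A$. Then there is a countable $C_0\subset A\setminus B$ such that, whenever $C_0\subset C\subset A\setminus B$, all the sets $F_{B\cup C}(x)$, $x\in D^B$, are nowhere dense in $D^C$.
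\end{lem}

\begin{proof}
By compactness there are finite subsets $\varnothing=t_0\subset t_1\subset\dots$ of $A\setminus B$ such that each point of $D^{B\cup t_n}$ extends to a point of $D^{B\cup t_{n+1}}\setminus F_{B\cup t_{n+1}}$. Let $C_0=\bigcup_nt_n$. A basic open subset of $D^C$ restricts no coordinate from $C_0\setminus t_n$ for some $n$. Hence it is not contained in $F_{B\cup C}(x)$.
\end{proof}

The following enumeration of coordinates deals with all the interiors at once.

\begin{lem}\label{enum}
Let $P\subset D^A$ be closed and $|A|=\tau$. Then $A$ is covered by countable sets $E_\alpha$, $\alpha<\tau$, with the following property. If $\lambda\leq\tau$ is an infinite cardinal and $B\supset\bigcup_{\alpha<\lambda}E_\alpha$, then every fiber of $\pi_B$ meeting $P^{(\lambda)}$ lies in $P$.
\end{lem}

\begin{proof}
Identify $A$ with $\tau$. For a partial function $s$ from $A$ to $D$, let $[s]$ be the set of its extensions in $D^A$. For each finite $s$ with $[s]\cap P\neq\varnothing$, choose $s^*\supset s$ of least cardinality such that $[s^*]\subset P$. Enumerate the domain of $s^*$ as $\{a(s,\xi):\xi<|s^*|\}$.

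For a finite $t\subset\tau$ let $E(t)$ be the least set which contains $t$ and contains $a(s,\xi)$ whenever this is defined, $\operatorname{dom}s\subset E(t)$ and $\xi\in t$. It is countable and increases with $t$. Well-order the finite subsets of $\tau$ by putting $t<t'$ if $\max(t\triangle t')\in t'$. For each infinite cardinal $\lambda$, the finite subsets of $\lambda$ form an initial segment of type $\lambda$. Let $E_\alpha=E(t_\alpha)$, where $t_\alpha$ is the $\alpha$-th set.

It suffices to consider $B=\bigcup_{\alpha<\lambda}E_\alpha$. Suppose $p\in P^{(\lambda)}$ and $y|B=p|B$. Take a finite $r\subset y$ and put $s=r|B$. Since $p\in[s]\cap P^{(\lambda)}$, we have $|s^*|\leq\lambda$, and therefore $\operatorname{dom}s^*\subset B$. So $s^*$ and $r$ are compatible, and $[r]$ meets $P$. As $P$ is closed, $y\in P$.
\end{proof}

\section{Extending homeomorphisms}

\begin{proof}[Proof of Theorem \ref{param}]
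Let $X=D^A$ with $|A|=\tau$. The set $X'=\overline{X\setminus P}$ is non-empty and regular closed, so it depends on countably many coordinates. Hence it is a $G_\delta$-set homeomorphic to $D^\tau$. The set $P\cap X'$ is nowhere dense in $X'$, and for infinite $\lambda$ its $\lambda$-interior in $X'$ is $P^{(\lambda)}\setminus P^{(0)}$. The same applies to $K$. A family of homeomorphisms $X'\to\overline{X\setminus K}$ extending $f_z|(P\cap X')$ can be glued with $f_z$. So we may assume that $P$ and $K$ are nowhere dense.

Extend $f_z$ and $f_z^{-1}$, coordinate by coordinate, to continuous families of maps $u_z,v_z:X\to X$. Call $B\subset A$ {\em admissible} if $u_z(x)|B$ and $v_z(x)|B$ depend only on $z$ and $x|B$. Unions of admissible sets are admissible, and every countable set lies in a countable admissible one. Choose countable sets $E_\alpha$ satisfying Lemma \ref{enum} for both $P$ and $K$.

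We construct a continuous increasing chain of admissible sets $B_\alpha$, $\alpha\leq\tau$, such that $B_0$ and all $B_{\alpha+1}\setminus B_\alpha$ are countable and $E_\alpha\subset B_{\alpha+1}$. We also construct continuous families $h^\alpha_z\in\Ho(D^{B_\alpha})$, commuting with the projections, such that
\begin{equation}\label{eq}
h_z^\alpha(p|B_\alpha)=f_z(p)|B_\alpha\quad\text{for all }p\in P.
\end{equation}
Then $h^\tau_z$ is the required extension.

By Lemma \ref{thin} with $B=\varnothing$, there is a countably infinite admissible $B_0\supset\bigcup_{n<\omega}E_n$ such that $P_{B_0}$ and $K_{B_0}$ are nowhere dense. Lemma \ref{select} with $\Sigma=O=Z$ gives $h^0_z$. If $\tau$ is countable, then $B_0=A$ and we are done. So let $\tau$ be uncountable. At limit ordinals we pass to the limit.

Suppose $B=B_\alpha$ and $h_z=h_z^\alpha$ are defined, and let $\lambda=\max\{|\alpha|,\aleph_0\}$. Then $|B|\leq\lambda<\tau$ and $B\supset\bigcup_{\beta<\lambda}E_\beta$. Put $\Sigma=Z\times D^B$. For $\sigma=(z,x)\in\Sigma$ define self-maps of $D^{A\setminus B}$ by
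\[
u_\sigma(y)=u_z(x,y)|(A\setminus B),\qquad v_\sigma(y)=v_z(h_z(x),y)|(A\setminus B).
\]
By \eqref{eq}, they restrict to mutually inverse maps between $P(x)$ and $K(h_z(x))$. For $a\in A\setminus B$ let $O_a$ be the set of all $\sigma$ such that $v_\sigma u_\sigma$ or $u_\sigma v_\sigma$ changes the $a$-th coordinate of some point. It is the projection of a clopen set, so it is clopen. Consider the compact sets
\begin{align*}
P^a&=\{p\in P:(z,p|B)\in O_a\text{ for some }z\},\\
K^a&=\{f_z(p):p\in P,\ (z,p|B)\in O_a\}.
\end{align*}

\begin{claim}
$P^a\cap P^{(\lambda)}=\varnothing$ and $K^a\cap K^{(\lambda)}=\varnothing$.
\end{claim}

Let $p\in P$, $z\in Z$ and $x=p|B$. The conditions $p\in P^{(\lambda)}$ and $f_z(p)\in K^{(\lambda)}$ are equivalent. If they hold, then $P(x)=K(h_z(x))=D^{A\setminus B}$ by Lemma \ref{enum}. So $u_{(z,x)}$ and $v_{(z,x)}$ are mutually inverse and $(z,x)\notin O_a$. This proves the claim.

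Thus $P^a$ and $K^a$ contain no non-empty $G_\lambda$-set. Let $C(a)\subset A\setminus B$ be a countable set satisfying Lemma \ref{thin} for both. Closing off in $\omega$ steps, we find a countably infinite $C\subset A\setminus B$ such that $B\cup C$ is admissible, $E_\alpha\subset B\cup C$, and $C(a)\subset C$ for all $a\in C$.

The maps $u_\sigma,v_\sigma$ induce self-maps of the Cantor set $D^C$, which we denote by the same letters. Put $O=\bigcup_{a\in C}O_a$ and $F=Z\times P_{B\cup C}\subset\Sigma\times D^C$. For $\sigma\notin O$ the map $u_\sigma$ is a homeomorphism with inverse $v_\sigma$. For every $\sigma$ it is injective on $F(\sigma)$. If $\sigma=(z,x)\in O_a$ with $a\in C$, then
\[
F(\sigma)\subset P^a_{B\cup C}(x)\quad\text{and}\quad u_\sigma(F(\sigma))\subset K^a_{B\cup C}(h_z(x)),
\]
so both sets are nowhere dense. Take $g_\sigma$ from Lemma \ref{select}. Then $B_{\alpha+1}=B\cup C$ and $h_z^{\alpha+1}(x,y)=(h_z(x),g_{(z,x)}(y))$ complete the step.
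\end{proof}

In the two classical situations no condition on the group is needed.

\begin{cor}\label{negl}
If $P\subset D^\tau$ is closed, and either $P$ is negligible or $\tau$ is countable, then every interior preserving action of a topological group on $P$ extends to $D^\tau$.
\end{cor}

\begin{proof}
Let $P$ be negligible and $\mathcal B$ be the set of its clopen subsets. The group acts on $D^{\mathcal B}$ by permuting the coordinates, and $P$ embeds equivariantly in $D^{\mathcal B}$ (cf.\ \cite{ms}). Hence it embeds equivariantly in $D^{\mathcal B}\times D^\tau$ as the negligible set $P\times\{0\}$. Now apply Theorem \ref{param}.

If $\tau$ is countable and $P$ is not clopen, use instead the Cantor set $(P\times\{0\})\cup((P\setminus P^{(0)})\times\Cn)$, with the action on the first factor. If $P$ is clopen, extend by the identity.
\end{proof}

\section{Extending actions}

In this section $X=D^A$, $|A|=\tau$, and $P$ is a proper closed subset of $X$.

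Let $Y$ be a zero-dimensional compactum. A map $q:W\to Y$ is a {\em tower} if it is the projection $W^\tau\to W^0$ of a continuous inverse system $\{W^\alpha:\alpha\leq\tau\}$ in which each $W^{\alpha+1}$ is a closed subset of $W^\alpha\times\Cn$ and the bonding map $W^{\alpha+1}\to W^\alpha$ is the projection and is open and onto. Such systems go back to Haydon \cite{hay}. A tower is {\em equivariant} if a group acts on all $W^\alpha$ compatibly with the bonding maps. If $P\subset Y$ and every point of $P$ has exactly one preimage, we call $q$ {\em exact} and identify $q^{-1}(P)$ with $P$.

\begin{lem}\label{transfer}
If $q:W\to X$ is an exact tower, then there is a homeomorphism $W\to X$ which is the identity on $P$.
\end{lem}

\begin{proof}
Consider a map of a zero-dimensional compactum into $X$. By Michael's theorem, applied at each step, any lifting to $W$ defined on a closed subset extends to a global lifting. So $W$ is an absolute extensor for zero-dimensional compacta, and through each $w\in W$ passes a continuous section $j$ of $q$.

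If $N\ni w$ is open or $G_\lambda$, then so is $j^{-1}(N)$, and $q(w)\in j^{-1}(N)\subset q(N)$. It follows that every point of $W$ has character $\tau$, and that $P$ has the same $\lambda$-interiors in $W$ as in $X$. By Shchepin's theorem \cite{sh}, a zero-dimensional compact absolute extensor in dimension $0$, whose weight and all of whose characters equal $\tau$, is homeomorphic to $D^\tau$. It remains to apply Theorem \ref{param}.
\end{proof}

Fix a compact group $H\subset\Ho(P)$ of interior preserving homeomorphisms. It acts faithfully, with open stabilizers, on the clopen subsets of $P$. So it is profinite and has at most $\tau$ open subgroups. The next proposition will give both existence and uniqueness of suitable extensions of its action. We write $\bar p$ for the constant map with value $p$.

\begin{pro}\label{average}
Let $H$ act on a non-empty compactum $S$, and on $S\times X$ by $h(s,x)=(hs,\phi_{h,s}(x))$, where $\phi_{h,s}|P=h$. Let $H$ act on $C(S,X)$ by $(hw)(hs)=\phi_{h,s}(w(s))$. Then there is an invariant compact set $W\subset C(S,X)$ such that each evaluation $e_s:W\to X$ is a tower and $e_s^{-1}(p)=\{\bar p\}$ for $p\in P$. If $H$ fixes $s$, this tower is equivariant for the action $h\mapsto\phi_{h,s}$ on $X$.
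\end{pro}

\begin{proof}
Choose a continuous increasing chain $\{B_\alpha:\alpha\leq\tau\}$ from $\varnothing$ to $A$ such that each $C_\alpha=B_{\alpha+1}\setminus B_\alpha$ is countable and $\phi_{h,s}(x)|B_\alpha$ depends only on $h$, $s$ and $x|B_\alpha$. Then $H$ acts on each $C(S,D^{B_\alpha})$.

We define invariant compact sets $W_\alpha\subset C(S,D^{B_\alpha})$. Let $W_0$ be a point, take inverse limits at limit ordinals, and put
\[
W_{\alpha+1}=\bigcup_{h\in H}h(\Delta_\alpha),\qquad
\Delta_\alpha=\{(w,\bar c):w\in W_\alpha,\ c\in D^{C_\alpha}\}.
\]
Let $W=W_\tau$, and fix $s\in S$.

The homeomorphism of $D^{B_{\alpha+1}}$ induced by $\phi_{h,h^{-1}s}$ maps each fiber over $D^{B_\alpha}$ bijectively onto a fiber. Therefore
\[
h(\Delta_\alpha)\to W_\alpha\times D^{C_\alpha},\qquad (w,y)\mapsto(w,y(s)),
\]
is a continuous bijection of compacta. Denote its inverse by $\sigma_h$.

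Put $W^\alpha=\{(x,w)\in X\times W_\alpha:w(s)=x|B_\alpha\}$. Then $W^0=X$, $W^\tau=W$, and the projection $W^\tau\to W^0$ is $e_s$. The space $W^{\alpha+1}$ is a compact subset of $W^\alpha\times C(S,D^{C_\alpha})$, and compact subsets of $C(S,D^{C_\alpha})$ embed in $\Cn$. Moreover, $W^{\alpha+1}$ is the union of the images of the sections $(x,w)\mapsto(x,\sigma_h(w,x|C_\alpha))$, $h\in H$. So its projection to $W^\alpha$ is open and onto. Thus $e_s$ is a tower, and it is equivariant if $H$ fixes $s$.

Finally, we show by induction that, for all $p\in P$, the only element of $W_\alpha$ with value $p|B_\alpha$ at $s$ is $\bar p|B_\alpha$. Limit steps are clear. Since $\bar p=h(\overline{h^{-1}p})$, the map $\bar p|B_{\alpha+1}$ lies in $h(\Delta_\alpha)$ for every $h$. So it equals $\sigma_h(\bar p|B_\alpha,p|C_\alpha)$ for every $h$, which gives the successor step.
\end{proof}

Let $Y\supset P$ be a zero-dimensional compactum with an action of $H$ extending that on $P$. Let $\cO=(O_i)$ be a family of at most $\tau$ invariant clopen sets missing $P$, and let $F_i$ be non-empty zero-dimensional metrizable compacta with actions of $H$. The fiber product over $Y$ of the spaces
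\begin{equation}\label{blow}
(Y\setminus O_i)\sqcup(O_i\times F_i)
\end{equation}
is an exact equivariant tower over $Y$. When every $F_i$ is $\Cn$ with the trivial action, we denote it by $Y[\cO]$. For a space $W$ over $Y$ we put $W[\cO]=W\times_YY[\cO]$.

Call $\cO$ {\em rich} if each compact subset of $Y\setminus P$ lies in $O_i$ for $\tau$ indices $i$. Rich families exist in $X$, because clopen sets have finite $H$-orbits.

\begin{lem}\label{absorb}
Suppose $H$ acts freely on $Y\setminus P$, the family $\cO$ is rich, and $W\to Y$ is an exact equivariant tower. Then $W[\cO]$ and $Y[\cO]$ are equivariantly homeomorphic over $Y$.
\end{lem}

\begin{proof}
The points of $W^\alpha$ whose fibers in $W^{\alpha+1}$ have diameter $\geq1/n$ form a compact set. Its image in $Y$ misses $P$, so it lies in some $O_{i(\alpha,n)}$. By richness, the indices $i(\alpha,n)$ can be chosen pairwise distinct. Let $\cO_\alpha=(O_{i(\alpha,n)})_{n\geq1}$.

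We first show that $W^{\alpha+1}[\cO_\alpha]$ and $W^\alpha[\cO_\alpha]$ are equivariantly homeomorphic over $W^\alpha$. Let $\Omega\subset W^\alpha$ be the preimage of $\bigcup_nO_{i(\alpha,n)}$. Both spaces embed in $W^\alpha\times\Cn$ and project openly to $W^\alpha$. Their fibers are Cantor sets over $\Omega$ and points elsewhere.

The set $\Omega$ is a disjoint union of invariant clopen sets on which $H$ acts freely. A free action of a profinite group on a zero-dimensional compactum has a continuous cross-section \cite[Lemma 5.6.5]{rz}. So each of these sets has the form $H\times\Sigma$. By Lemma \ref{trivial} our two spaces are homeomorphic over $\Sigma$, and we extend this homeomorphism by equivariance. We obtain an equivariant bijection over $W^\alpha$ which is continuous over $\Omega$. It is continuous at the other points too, since the projections are closed maps with one-point fibers there.

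Now let $\cO_{<\alpha}$ be the union of the families $\cO_\beta$, $\beta<\alpha$. We define equivariant homeomorphisms $\psi_\alpha:W^\alpha[\cO_{<\alpha}]\to Y[\cO_{<\alpha}]$ over $Y$, commuting with the projections. The map $\psi_{\alpha+1}$ is the composition
\[
W^{\alpha+1}[\cO_{<\alpha+1}]\to W^\alpha[\cO_{<\alpha+1}]\to Y[\cO_{<\alpha+1}],
\]
where the first arrow is induced by the homeomorphism just found and the second by $\psi_\alpha$. At limit ordinals we pass to the limit. Extend $\psi_\tau$ by the identity on the unused coordinates.
\end{proof}

Call an action of $H$ on $X$ {\em standard} if it is conjugate, by a homeomorphism which is the identity on $P$, to the action on some $Y[\cO]$. Here $Y$ is the cube $X$ with an action of $H$ which extends that on $P$ and is free on $X\setminus P$, and $\cO$ is rich. Clearly, the restriction of a standard action to a closed subgroup is standard. Also, conjugation by any $\theta\in\Ho(X)$ with $\theta(P)=P$ turns a standard action into a standard action of the conjugate group.

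\begin{pro}\label{standard}
The group $H$ has a standard action. Any two of its standard actions are conjugate by a homeomorphism of $X$ which is the identity on $P$.
\end{pro}

\begin{proof}
By Theorem \ref{param}, the elements $h\in H$ extend to a continuous family $\theta_h\in\Ho(X)$. Apply Proposition \ref{average} with $S=H$ and $\phi_{h,s}=\theta_{hs}\theta_s^{-1}$. Since $h\bar p=\overline{hp}$, Lemma \ref{transfer} gives an action on $X$ extending that on $P$.

Next apply \eqref{blow} with $(O_i,F_i)$ running over all pairs $(O,H/N)$, where $O$ is an invariant clopen set missing $P$ and $N$ is an open normal subgroup. The resulting action is free off $P$, and Lemma \ref{transfer} carries it to $X$. One more application of Lemma \ref{transfer}, to $X[\cO]$ with $\cO$ rich, gives a standard action.

Suppose $Y_1[\cO_1]$ and $Y_2[\cO_2]$ define standard actions. Proposition \ref{average}, with the trivial action on $S=\{1,2\}$, gives a space $W$ with exact equivariant towers $W\to Y_1$ and $W\to Y_2$. The action on $W\setminus P$ is free, and the preimages of $\cO_1$ and $\cO_2$ are rich in $W$. Lemma \ref{absorb}, applied over $Y_j$ and then over $W$, gives
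\[
Y_1[\cO_1]\cong W[\cO_1]\cong W[\cO_1]\times_WW[\cO_2]\cong W[\cO_2]\cong Y_2[\cO_2].
\]
All these homeomorphisms are equivariant and are the identity on $P$.
\end{proof}

The group $G_0$ acts trivially on every zero-dimensional space. So from now on we replace $G$ by $G/G_0$ and assume that $G$ is totally disconnected. A {\em proper $G$-tree} is a tree on which $G$ acts without inversions and with compact open vertex stabilizers. After subdividing, (c) says that such a tree exists.

\begin{proof}[Proof of Theorem \ref{main}, (c)$\Rightarrow$(a)]
We may assume that $P\neq X$. Let $a:G\to\Ho(P)$ be the action. A {\em standard lift} of a compact subgroup $L\subset G$ is the composition of $a|L$ with a standard action of $a(L)$.

In a proper $G$-tree choose a subtree $T^0$ containing exactly one vertex from each orbit. From each orbit of edges not meeting $T^0$, choose an edge $e$ joining some $v\in T^0$ to some $g_ev'$, where $v'\in T^0$ and $g_e\in G$. By Bass--Serre theory \cite[I.5.4]{se}, $G$ is generated by the groups $G_v$, $v\in T^0$, and the elements $g_e$, with two kinds of defining relations. The vertex groups are amalgamated along the edges of $T^0$. For each chosen edge $e$, conjugation by $g_e$ carries the subgroup $g_e^{-1}G_eg_e$ of $G_{v'}$ to the subgroup $G_e$ of $G_v$.

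Moving outwards from a vertex of $T^0$ and using Proposition \ref{standard}, choose standard lifts $\rho_v$ of the groups $G_v$ which agree on the stabilizers of the edges of $T^0$. For each chosen edge $e$, extend $a(g_e)$ to some $\theta\in\Ho(X)$ by Theorem \ref{param}. Then $h\mapsto\theta\rho_{v'}(g_e^{-1}hg_e)\theta^{-1}$ and $\rho_v|G_e$ are standard lifts of $G_e$. So some $k\in\Ho(X)$, equal to the identity on $P$, conjugates the first into the second. Assign $k\theta$ to $g_e$.

All defining relations hold, so we obtain a homomorphism $G\to\Ho(X)$ which extends the action. It is continuous, being continuous on the open subgroups $G_v$.
\end{proof}

\section{An action on a product space}

Fix a compact open subgroup $U\subset G$. Let $V=G/U$ and let $o\in V$ be the coset $U$. Compact subsets of $G$ move each point of $V$ to only finitely many points. We regard $D$ as the group of order two.

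A function $m:V\times V\to D$ is {\em flat} on a subset of $V$ if $m(a,b)+m(b,c)=m(a,c)$ for all $a,b,c$ in this subset. For $Q\subset V$ put $\delta Q(a,b)=1$ if $Q$ separates $a$ from $b$, and $\delta Q(a,b)=0$ otherwise. This function is flat on $V$.

Suppose that finite sets $R(a,b)=R(b,a)\subset V$ are given, with $a,b\in R(a,b)$ and $R(ga,gb)=gR(a,b)$ for $g\in G$. A pair $e=(a,b)$ is {\em $m$-flat} if $m$ is flat on $R(e)$. We call $R$ a {\em control} if, for every $m$,
\begin{itemize}
\item[$(*)$] the sum of $m$ along any closed walk consisting of $m$-flat pairs is $0$.
\end{itemize}
Equivalently, for every $m$ there is $Q\subset V$ with $\delta Q=m$ on all $m$-flat pairs.

\begin{pro}\label{control}
If $G$ satisfies condition {\rm(b)}, then $V$ has a control.
\end{pro}

\begin{proof}
Let $G$ be a union of $\kappa$ compact sets, where $\aleph_0\leq\kappa<\tau$. Then $|V|\leq\kappa$. The group acts on $M=D^{V\times V}$ by $(gm)(a,b)=m(g^{-1}a,g^{-1}b)$. Let $M_0\subset M$ consist of the functions flat on $V$. Put $F=D\cup\{\infty\}$, with $\infty+d=\infty$ for $d\in D$, and
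\[
X=M\times F^\tau,\qquad P=(M_0\times F^\tau)\cup(M\times\{\bar\infty\}).
\]
Then $X$ is homeomorphic to $D^\tau$ and $P$ is closed. The formula
\[
\theta_g(m,y)=(gm,\ y+m(o,g^{-1}o)),
\]
where the addition is made in every coordinate, defines a continuous family of homeomorphisms of $X$ with $\theta_g(P)=P$. So the restrictions $\theta_g|P$ preserve interiors. They form an action, because for $m\in M_0$ we have
\[
m(o,h^{-1}o)+(hm)(o,g^{-1}o)=m(o,(gh)^{-1}o).
\]
By (b), this action extends to an action $(g,x)\mapsto gx$ on $X$.

Each coordinate of $gx$ depends on at most $\kappa$ coordinates of $x$. Hence there is $B\subset\tau$ with $|B|\leq\kappa$ such that the action descends to $M\times F^B$. Let $X_m$ be the fiber of the projection $X\to M\times F^B$ containing the point $(m,\bar\infty)\in P$. Then $gX_m=X_{gm}$. Fix $i\in\tau\setminus B$ and put $\xi(m,y)=y_i$. This function takes the value $0$ on every $X_m$.

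Call $m$ {\em good} for $(a,b)$ if
\[
\xi(h^{-1}x)=\xi(g^{-1}x)+m(a,b)\quad\text{whenever }x\in X_m,\ go=a,\ ho=b.
\]
This relation is invariant under simultaneous translation of $m$ and $(a,b)$. Every $m\in M_0$ is good, since then $X_m\subset P$ and $\xi(g^{-1}x)=\xi(x)+m(o,go)$ on $X_m$.

The functions which are not good for $(a,b)$ form a closed set, because $x,g,h$ range over compact sets. By compactness of $M$, there is a finite set $R(a,b)\ni a,b$ such that every $m$ flat on it is good for $(a,b)$ and for $(b,a)$. We choose these sets for one representative $\{a,b\}$ of each orbit, enlarge them to be invariant under the compact setwise stabilizer of $\{a,b\}$, and translate. Then $R$ is symmetric and equivariant.

Let $g_0o,g_1o,\dots,g_no$ be a closed walk of $m$-flat pairs, with $g_n=g_0$. Since $g_0^{-1}X_m=X_{g_0^{-1}m}$, there is $x\in X_m$ with $\xi(g_0^{-1}x)=0$. By goodness,
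\[
0=\xi(g_n^{-1}x)=\sum_{j=1}^nm(g_{j-1}o,g_jo).
\]
This is $(*)$.
\end{proof}

\section{Constructing a tree}

Let $R$ be a control on $V$. We complete the proof of Theorem \ref{main} by constructing a proper $G$-tree.

\begin{lem}\label{hered}
For every open subgroup $N$, the $N$-set $No$ has a control $R_N$ such that $R_N(e)=R(e)$ whenever $R(e)\subset No$.
\end{lem}

\begin{proof}
Choose a representative in every $N$-orbit in $V$, taking $o$ in $No$. If $a_0$ represents the orbit of $a$, put $\bar r(a)=\{no:n\in N,\ na_0=a\}$. This set is finite and non-empty, depends $N$-equivariantly on $a$, and equals $\{a\}$ for $a\in No$. Let $R_N(e)=\bigcup_{a\in R(e)}\bar r(a)$.

Choose points $r(a)\in\bar r(a)$. If a function $m$ on $No\times No$ is flat on $R_N(e)$, then $m\circ(r\times r)$ is flat on $R(e)$. So $(*)$ for $R$ implies $(*)$ for $R_N$.
\end{proof}

\begin{lem}\label{cg}
Every compactly generated open subgroup $N$ has a proper tree.
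\end{lem}

\begin{proof}
The set $No$ is the vertex set of a connected locally finite $N$-invariant graph, a Cayley--Abels graph of $N$. Let $d$ be its metric. There is $r$ such that $R_N(a,b)$ lies in the $r$-ball around $a$ for every edge $(a,b)$. Let $z$ be a vertex of a geodesic $\gamma$ from $x$ to $y$. We claim that every path from $x$ to $y$ comes within $3r$ of $z$.

Suppose a path $\gamma'$ does not, so that $z\neq y$. Let $Q=\{a:d(x,a)>d(x,z)\}$. Put $m(a,b)=\delta Q(a,b)$ if $d(a,z)\leq2r$, and $m(a,b)=0$ otherwise. On the $r$-ball around any $v\in\gamma$ we have $m=\delta Q$. This is clear if $d(v,z)\leq r$, and otherwise both functions vanish on the ball. On the $r$-ball around any $v\in\gamma'$ we have $m=0$. So all edges of $\gamma$ and $\gamma'$ are $m$-flat. The sum of $m$ is $1$ along $\gamma$ and $0$ along $\gamma'$, contrary to $(*)$.

The claim is Manning's bottleneck property, which implies that the graph is quasi-isometric to a tree \cite[Theorem 4.6]{ma}. A totally disconnected locally compact group with such a Cayley--Abels graph is the fundamental group of a finite graph of compact open subgroups, see \cite{km} or \cite[Theorem 4.A.1]{co}. Its Bass--Serre tree is proper.
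\end{proof}

Below, the subgroups $H,L,N,N'$ contain $U$. The sets $gLo$ partition $V$, and we call them {\em $L$-blocks}. If $L=\langle U,S\rangle$, they are the components of the graph on $V$ with edge set $\cE(S)=\{(go,gso):g\in G,\ s\in S\}$.

We write $L\ll N$ if $L=\langle U,S\rangle$ for some $S$ such that $R(o,so)\subset No$ for all $s\in S$. Then $L\subset N$, and each $R(e)$ with $e\in\cE(S)$ lies in a single $N$-block. If $H\ll H$ and $L$ is finitely generated over $H$, then $L\ll N$ for some $N$ finitely generated over $H$.

For $L\subset N$, an {\em $L$-cut of $No$} is a union of $L$-blocks in $No$ which separates only finitely many pairs from each $N$-orbit in $No\times No$.

We use the following theorem of Dicks and Dunwoody \cite[II.1, II.2.20, II.2.21]{dd}, see also \cite[Theorem 2.1]{ha}. Let a group act on a connected graph $\Gamma$, which may have multiple edges and need not be locally finite. A {\em cut} is a partition of the vertices into two parts joined by finitely many edges. {\em There are invariant families $\mathcal N_1\subset\mathcal N_2\subset\dots$ of cuts with non-empty connected parts, such that any two vertices separated by a cut are separated by a member of some $\mathcal N_n$. For each $n$ there are a tree $T_n$ with an action of the group and an equivariant map from the vertices of $\Gamma$ to those of $T_n$, such that taking the preimages of the two sides of an edge is a bijection from the edges of $T_n$ onto $\mathcal N_n$.}

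The orbit count in the next proof is a variant of the accessibility arguments of Dunwoody \cite{du} and Hamann \cite{ha}.

\begin{lem}\label{split}
Let $H\ll H$, and let $L\subset N$ be finitely generated over $H$. Then $N$ acts on a tree with compact open edge stabilizers, which has a vertex $t$ such that:
\begin{itemize}
\item[(i)] $N_t$ consists of all $g\in N$ for which no $L$-cut of $No$ separates $o$ from $go$;
\item[(ii)] $N_t$ is finitely generated over $H$, and the stabilizers of the vertices outside the orbit of $t$ are open and compactly generated.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{hered} we may assume that $N=G$. Let $S_0$ witness $H\ll H$. Choose a finite $S_1$ with $G=\langle H,S_1\rangle$ and $L=\langle H,S_1\cap L\rangle$. The graph $\Gamma'$ on $V$ with edge set $\cE(S_0\cup S_1)$ is connected, and so is every $L$-block in it. Let $\Gamma$ be obtained by contracting the $L$-blocks. Its edges come from $\cE(S_1)$.

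The parts of the cuts of $\Gamma$ are exactly the $L$-cuts of $V$. Indeed, an $L$-cut separates only finitely many edges of $\cE(S_1)$. Conversely, join the points of a pair $e$ by a path in $\Gamma'$. If a cut of $\Gamma$ separates $ge$, then $g$ carries an edge of this path to one of finitely many edges. This confines $g$ to a compact set.

Let $T=T_n$ be one of the above trees for $\Gamma$. Let $\nu$ be the induced map from $V$ to $T$, and $t=\nu(o)$. The stabilizer of a cut is the setwise stabilizer of a non-empty finite set of edges. So the edge stabilizers of $T$ are compact and open.

\begin{claim}
The number of orbits of edges of $T$ is bounded independently of $n$.
\end{claim}

We first bound the number of orbits of vertices. Let $w\notin\nu(V)$. The preimages of the components of $T\setminus\{w\}$ partition $V$. Call them {\em branches}. There are at least three, because distinct edges give distinct cuts with non-empty parts.

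Suppose that each $R(e)$, $e\in\cE(S_1)$, meets at most two branches. Each $R(e)$ with $e\in\cE(S_0)$ meets only one. Take an edge of $\Gamma'$ joining points $a,b$ of distinct branches $Q_a,Q_b$, and a point $c$ of a third branch. Let $m$ be $1$ on the pairs with one point in $Q_a$ and the other in $Q_b$, and $0$ on all other pairs. It is flat on any union of two branches, so all edges of $\Gamma'$ are $m$-flat. The complements of $Q_a$ and $Q_b$ are connected in $\Gamma'$. Follow the edge from $a$ to $b$, go from $b$ to $c$ outside $Q_a$, and return to $a$ outside $Q_b$. The sum of $m$ along this walk is $1$, contrary to $(*)$.

So $w$ is the median of three points of $\nu(R(e))$ for some $e\in\cE(S_1)$. Hence $T$ has at most $k=1+\sum_{s\in S_1}|R(o,so)|^3$ orbits of vertices.

Take a subtree $T^0\ni t$ with one vertex from each orbit. Let $J$ be the set of orbits of edges not meeting $T^0$. To each $g\in G$ assign the parities of the numbers of edges from the orbits in $J$ on the path from $t$ to $gt$. This is a homomorphism $G\to\bigoplus_JD$. It is onto, because each orbit in $J$ contains an edge joining $T^0$ to a translate of $T^0$. It vanishes on $H$, so $|J|\leq|S_1|$. Thus $T$ has fewer than $k+|S_1|$ orbits of edges, and the claim follows.

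By the claim, the sequence $\mathcal N_n$ stabilizes. For large $n$ the tree $T$ therefore satisfies (i).

To prove (ii), fix a vertex $w$. Let $\Omega$ consist of the edges of $T$ at $w$ and the $H$-blocks in $\nu^{-1}(w)$. Define a $G_w$-equivariant surjection $p:V\to\Omega$ as follows. If $\nu(a)=w$, let $p(a)$ be the $H$-block of $a$. Otherwise let it be the first edge on the path from $w$ to $\nu(a)$. The image of $\Gamma'$, with loops deleted, is a connected graph on $\Omega$.

Each edge of this graph comes from a pair $(go,gso)$ with $s\in S_1$ such that $g^{-1}w$ lies on the path from $t$ to $st$. So there are finitely many $G_w$-orbits of edges, and hence of vertices. It follows that $G_w$ is generated by a finite set together with the stabilizers of representatives of the orbits in $\Omega$. The edges of $T$ have compact open stabilizers. Blocks occur in $\Omega$ only if $w\in Gt$, and for $w=t$ they form the single orbit of $Ho$, whose stabilizer is $H$. Since each compact group is covered by finitely many cosets of $U$, we obtain (ii).
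\end{proof}

Let $\widehat L$ be the set of all $g\in G$ such that no $L$-cut of $V$ separates $o$ from $go$. The family of $L$-cuts is $G$-invariant. So $\widehat L$ is a subgroup containing $L$, and every $L$-cut is an $\widehat L$-cut. Call $L$ {\em cut-closed} if $\widehat L=L$. Then $\widehat L$ is always cut-closed. In Lemma \ref{split} we have
\begin{equation}\label{sandwich}
L\subset N_t\subset\widehat L,
\end{equation}
because $L$-cuts of $V$ restrict to $L$-cuts of $No$.

\begin{lem}\label{hull}
If $L\ll N$, then $\widehat L\subset N$. If $H\ll H$ and $L$ is finitely generated over $H$, then so is $\widehat L$.
\end{lem}

\begin{proof}
Suppose $m$ has finite support on each $G$-orbit of pairs, and $Q$ is given by $(*)$. For a fixed pair $e$, the function $m$ vanishes on $R(ge)\times R(ge)$ for all $g$ outside a compact set. So $Q$ separates only finitely many pairs from each orbit. We use this twice.

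Let $S$ witness $L\ll N$, and let $g\notin N$. Put $m=\delta(No)$ on $R(o,go)\times R(o,go)$ and $m=0$ elsewhere. Then $m$ vanishes on each $N$-block. So all pairs from $\cE(S)$ are $m$-flat with value $0$, while $(o,go)$ is $m$-flat with value $1$. Hence $Q$ is an $L$-cut separating $o$ from $go$, and $g\notin\widehat L$.

For the second assertion choose $L\ll N\ll N'$ with $N,N'$ finitely generated over $H$, and apply Lemma \ref{split} to $L\subset N'$. By \eqref{sandwich} it suffices to show that $\widehat L\subset N'_t$. Let $g\in\widehat L\subset N$, and suppose an $L$-cut $Q'$ of $N'o$ separates $o$ from $go$.

Put $m=\delta Q'$ on $N'o\times N'o$ and $m=0$ elsewhere. Each $G$-orbit meets $N'o\times N'o$ in at most one $N'$-orbit, so $m$ has finite support on each $G$-orbit. It is also flat on every $N'$-block. If $S'$ witnesses $N\ll N'$, then $\delta Q=m$ on $\cE(S')$, and hence on every $N$-block. So $Q$ is an $L$-cut of $V$ separating $o$ from $go$, a contradiction.
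\end{proof}

\begin{lem}\label{grow}
Let $H\ll H$, let $L\subset N$ be finitely generated over $H$, and let $L$ be cut-closed. Then every proper $L$-tree embeds equivariantly in a proper $N$-tree so that the stabilizers of its vertices do not change.
\end{lem}

\begin{proof}
Subdivide the edges of the tree from Lemma \ref{split}. The new vertices have compact open stabilizers, and $N_t=L$ by \eqref{sandwich}. For a representative $w$ of each orbit of vertices choose a proper $N_w$-tree $T_w$. For $w=t$ take the given tree, and otherwise use Lemma \ref{cg}.

Replace the orbit of $w$ by the forest $N\times_{N_w}T_w$. A compact group acting on a proper tree has finite orbits, so it fixes a vertex. Hence the old edges can be attached equivariantly to vertices fixed by their stabilizers. The result is the required tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (b)$\Rightarrow$(c)]
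By Proposition \ref{control}, $V$ has a control. Enumerate $G$ as $\{g_\alpha\}$. We construct a continuous increasing chain of subgroups $H_\alpha$ with $H_\alpha\ll H_\alpha$ and $g_\alpha\in H_{\alpha+1}$. We also construct an increasing chain of proper $H_\alpha$-trees along which the stabilizer of each vertex stays constant. Start with $H_0=U$ and a one-point tree, and take unions at limit ordinals.

Given $H=H_\alpha$, put $L_0=H$. It is cut-closed by Lemma \ref{hull}. Suppose $L_n$ is cut-closed and finitely generated over $H$. Choose $N$, finitely generated over $H$, with $L_n\ll N$ and $g_\alpha\in N$, and put $L_{n+1}=\widehat N$. By Lemma \ref{hull}, this group is again finitely generated over $H$. By Lemma \ref{grow}, the tree of $L_n$ extends to a proper $L_{n+1}$-tree.

Let $H_{\alpha+1}=\bigcup_nL_n$, and take the union of these trees. Since $L_n\ll L_{n+1}$ for all $n$, we have $H_{\alpha+1}\ll H_{\alpha+1}$. The union of the whole chain of trees is a proper $G$-tree.
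\end{proof}

\end{document}
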